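\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\dimA}{\dim_{\mathrm{A}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
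\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Analytic sets which do not define the integers]{Meromorphic Functions and Analytic Subgroups Which Do Not Define the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Hieronymi's theorem, by which every transcendental entire function defines $\Z$ over the real field, extends to meromorphic functions with a deficient value. It fails for general meromorphic functions, and for properly embedded copies of $\C$.
The positive result follows from a bound on the mean oscillation of $\log|f|$, valid in any number of variables.
We also prove that a closed connected complex subgroup of $(\C^*)^n$ does not define $\Z$ exactly when its Lie algebra is defined over an imaginary quadratic field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An expansion of the real field which defines $\Z$ defines every projective set. Not defining $\Z$ is therefore the weakest tameness condition one can ask of such an expansion, and we call the structures satisfying it \emph{$\Z$-free}.
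They include the o-minimal structures. They also include structures with infinite discrete sets, such as the real field with a predicate for the powers of two~\cite{vdD85,Mil05}.

In~\cite{PS09}, Peterzil and Starchenko prove that a closed analytic subset of $\C^n$ which is definable in an o-minimal structure is algebraic.
For graphs of entire functions, Hieronymi~\cite{Hie26} has recently removed the o-minimality assumption: every transcendental entire function defines $\Z$.

This leaves two questions.
First, does every transcendental \emph{meromorphic} function define $\Z$? If not, which ones do?
Second, does the theorem of Peterzil and Starchenko hold in $\Z$-free structures for \emph{irreducible} sets, or at least for sets biholomorphic to $\C$, as the graph of an entire function is?
Some such restriction is needed, as the set $\{2^n\mid n\geq0\}$ shows.

In this paper, we answer both yes-or-no questions in the negative. We also show that the theorem of~\cite{Hie26} does hold in the meromorphic case as soon as a single value is deficient.
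We state the results here in abbreviated form; the full statements are in Section~\ref{sec:statements}.

\begin{introtheorem}[Bounded oscillation]\label{thm:A}
Let $f$ be a non-constant meromorphic function on $\C^m$ which does not define $\Z$. Then $\log|f|$ has bounded mean oscillation.

If $m=1$, then $N(r,a)=T(r,f)+O(\log r)$ for every $a\in\PP^1$.
In particular, a transcendental meromorphic function with a deficient value, even in the sense of Valiron, defines $\Z$.
\end{introtheorem}

\begin{introtheorem}[Tame meromorphic functions]\label{thm:B}
For every integer $k\geq2$ there is a meromorphic function $f$ on $\C$ with $T(r,f)\asymp(\log r)^k$ which does not define $\Z$.
\end{introtheorem}

\begin{introtheorem}[Analytic subgroups]\label{thm:C}
A closed connected complex Lie subgroup of $(\C^*)^n$ does not define $\Z$ if and only if its Lie algebra is defined over an imaginary quadratic field.
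In particular, the properly embedded transcendental curve
\[
\{(e^t,\,e^{it},\,e^{-(1+i)t})\mid t\in\C\}\subset\C^3
\]
does not define $\Z$.
\end{introtheorem}

For an entire function one has $N(r,\infty)=0$, so Theorem~\ref{thm:A} contains the theorem of~\cite{Hie26}. That case is not new.
The first assertion of Theorem~\ref{thm:A} is a classical fact when $f$ is rational (see~\cite{Ste93}).

Our main tool is the theorem of Hieronymi and Miller~\cite{HM20} comparing topological and Assouad dimension in $\Z$-free structures. We combine it with Zalcman's rescaling method~\cite{Zal75}.
All our tame examples are definable in the structures $(\Ran,q^{\Z})$, whose tameness is due to Miller~\cite{Mil05}.
The closest predecessors of Theorem~\ref{thm:C} are the classifications for trajectories of real linear vector fields~\cite{Mil11} and for discrete subgroups of $\mathrm{GL}_n(\C)$~\cite{HWX21}. For canonical products restricted to the real line, see~\cite{MS20}.

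We do not obtain a complete list of the meromorphic functions which define $\Z$.
Such a list must involve arithmetic conditions: Theorem~\ref{thm:family} gives a holomorphic family in which the functions that define $\Z$, and those that do not, are both dense.
We also do not know whether positive order alone forces $\Z$ to be definable. Corollary~\ref{cor:one variable} proves this under a separation assumption.

The remaining sections proceed as follows.
In Section~\ref{sec:prelim} we recall the facts we use about $\Z$-free structures, state the results in full, sketch their proofs, and prove the key bound on logarithmic derivatives.
Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}.
The functions of Theorem~\ref{thm:B} are constructed in Appendix~\ref{sec:polylog}.

\begin{remark}[Constants]
Implied constants in $O(\cdot)$ and $\asymp$ may depend on the function under discussion, and on the value $a$ or the hypersurface $D$ when one is fixed. They never depend on a point, a ball or a radius.
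Estimates in $r$ are for large $r$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures which do not define the integers}

A \emph{structure} is an expansion of $(\R,+,\cdot)$, and definability allows parameters.
We identify $\C$ with $\R^2$. We identify a meromorphic function with its graph over the complement of its polar set.
A set $X$ \emph{defines $\Z$} if $\Z$ is definable in $(\R,+,\cdot,X)$.

\begin{definition}
The \emph{Assouad dimension} $\dimA E$ of $E\subset\R^k$ is the infimum of the numbers $s$ with the following property.
There is $C$ such that, for all $x\in\R^k$ and $0<\rho<R$, the set $E\cap B(x,R)$ is covered by $C(R/\rho)^s$ balls of radius $\rho$.
\end{definition}

A set and its closure have the same Assouad dimension. A smooth submanifold of dimension $d$ has Assouad dimension at least $d$.

\begin{definition}
A set is $D_\Sigma$ in a given structure if it is the image of a closed definable set under a continuous definable map.
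\end{definition}

Products and continuous definable images of $D_\Sigma$ sets are $D_\Sigma$.
A definable, relatively closed subset $E$ of a definable open set $U\subsetneq\R^k$ is also $D_\Sigma$. Indeed, it is the projection of the closed set
$\{(x,t)\mid x\in E,\ t\cdot\dist(x,\R^k\setminus U)=1\}$.

\begin{theorem}[Hieronymi--Miller~\cite{HM20}]\label{thm:HM}
In a $\Z$-free structure, the Assouad dimension of a non-empty $D_\Sigma$ set equals its topological dimension.
\end{theorem}

We use this through two standard facts about topological dimension~\cite{Eng78}.
A subset of $\R^k$ with empty interior has dimension at most $k-1$.
A countable union of compact sets of dimension at most $d$ has dimension at most $d$.
Thus, in a $\Z$-free structure:
\begin{enumerate}
\item[(D1)] a closed definable subset of $\R^k$ with empty interior has Assouad dimension at most $k-1$;
\item[(D2)] a $D_\Sigma$ set which is a countable union of smooth submanifolds of dimension at most $d$ has Assouad dimension at most $d$.
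\end{enumerate}
In particular, a countable $D_\Sigma$ set has Assouad dimension zero.

Let $\Ran$ be the structure of globally subanalytic sets.

\begin{theorem}[Miller~{\cite[Section 3.4]{Mil05}}]\label{thm:Miller}
Let $q>1$ be real. Every subset of $\R$ definable in $(\Ran,q^{\Z})$ either has interior or is a finite union of discrete sets.
\end{theorem}

It follows that $\Q$ is not definable in $(\Ran,q^\Z)$. Hence this structure is $\Z$-free.

\subsection{Value distribution and the main results}\label{sec:statements}

Let $f$ be meromorphic on $\C^m$ and not identically zero.
We write $P_f$ for the union of its zero and polar sets. It is a closed analytic hypersurface or empty, and it is definable from $f$.
On $\C^m\setminus P_f$ we put
\[
\mu_f=\|df/f\|=\big|\nabla\log|f|\big|.
\]
We write $m(r,f)$ for the mean of $\log^+|f|$ over the sphere $|z|=r$.

For $m=1$ we use the notation of~\cite{Hay64}. Thus $m(r,\infty)=m(r,f)$ and $m(r,a)=m(r,1/(f-a))$, and the first main theorem reads
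\begin{equation}\label{eq:FMT}
m(r,a)+N(r,a)=T(r,f)+O(1).
\end{equation}
If $f$ is transcendental, then $T(r,f)/\log r\to\infty$.
The value $a$ is \emph{deficient in the sense of Valiron} if $\limsup m(r,a)/T(r,f)>0$. This includes the values which are deficient in the sense of Nevanlinna.

\begin{theorem}[Bounded oscillation]\label{thm:main}
Let $f$ be a non-constant meromorphic function on $\C^m$, definable in a $\Z$-free structure. Then:
\begin{enumerate}
\item $\log|f|$ has bounded mean oscillation on $\C^m$;
\item for $z\notin P_f$ and $\delta(z)=\min\{1,\dist(z,P_f)\}$,
\[
\big|\log|f(z)|\big|=O\Big(\log\frac{2+|z|}{\delta(z)}\Big);
\]
\item $m(r,f)=O(\log r)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:one variable}
Let $f$ be a transcendental meromorphic function on $\C$ which does not define $\Z$, and let $a\in\PP^1$. Then:
\begin{enumerate}
\item $N(r,a)=T(r,f)+O(\log r)$, so $a$ is not deficient in the sense of Valiron;
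\item the multiplicities of the $a$-points of $f$ are bounded;
\item if, for some $A>0$ and all large $r$, distinct $a$-points in $|z|\leq r$ are at distance at least $r^{-A}$, then $f$ has order zero.
\end{enumerate}
\end{corollary}

The simplest tame examples come from multiplicatively periodic functions.
For $p\in\C$ with $|p|>1$, let
\[
\varphi_p(w)=\sum_{n\in\Z}\frac{p^nw}{(1-p^nw)^2},\qquad w\in\C^*.
\]
This function is meromorphic on $\C^*$, with polar set $p^\Z$. It is invariant under $w\mapsto pw$ and under $w\mapsto1/w$.
Hence there is a transcendental meromorphic function $f_p$ on $\C$ with
\[
f_p(w+1/w)=\varphi_p(w).
\]
Functions of this type were introduced by Bank and Kaufman~\cite{BK76} as slowly growing solutions of differential equations.

\begin{theorem}\label{thm:family}
The function $f_p$ does not define $\Z$ if and only if $\arg p\in\pi\Q$.
\end{theorem}

\begin{example}
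Let $f=f_2$, and write $f=g/h$ with $g,h$ entire and without common zeros.
The graph of $f$ is a smooth, closed, irreducible curve in $\C^2$. It is not algebraic and does not define $\Z$.

The closure in $\C^3$ of $\{(z,x,y)\mid y=xf(z)\}$ is the smooth hypersurface $\{xg(z)=yh(z)\}$.
It is biholomorphic to $\C^2$ by $(z,t)\mapsto(z,th(z),tg(z))$. It too is not algebraic and does not define $\Z$.
\end{example}

Finally, let $\exp:\C^n\to(\C^*)^n$ be the coordinatewise exponential.
A subspace $L\subset\C^n$ is \emph{defined over} a field $K\subset\C$ if it is spanned by vectors in $K^n$.

\begin{theorem}[Analytic subgroups]\label{thm:subgroups}
Let $L\subset\C^n$ be a complex subspace such that $H=\exp(L)$ is closed in $(\C^*)^n$. The following are equivalent.
\begin{enumerate}
\item $H$ does not define $\Z$.
\item $L$ is defined over an imaginary quadratic field.
\item $H$ is definable in $(\Ran,q^\Z)$ for some $q>1$.
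\end{enumerate}
\end{theorem}

\subsection{Outline of the proofs}

The proof of Theorem~\ref{thm:main} applies Theorem~\ref{thm:HM} to two sets.

The first is the set on which $f$ is real.
Suppose that $\mu_f$ is large compared with $1/\dist(\cdot,P_f)$ at some point.
Then $\log f$ is nearly linear on some ball on which it varies by a large amount, and the set $\{f\in\R\}$ is a fine net in that ball.
This cannot happen for arbitrarily fine nets, and so $\mu_f=O(1/\dist(\cdot,P_f))$.

The second set is $P_f$ itself. It has Assouad codimension at least two, which makes $1/\dist(\cdot,P_f)$ integrable at every scale.
All three conclusions then follow by integrating along segments.

For Theorem~\ref{thm:subgroups} we apply Theorem~\ref{thm:HM} to the arguments of the points of $H$, and to the coordinates of its positive real points.
This shows that multiplication by $i$ on $L$ is, up to a scalar, a rational linear map. Squaring this map gives the quadratic field.

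\subsection{A bound on the logarithmic derivative}

\begin{lemma}\label{lem:derivative}
Let $f$ be a non-constant meromorphic function on $\C^m$, definable in a $\Z$-free structure. Then $P_f\neq\varnothing$, and there is $C$ such that
\[
\mu_f(z)\leq\frac{C}{\dist(z,P_f)}\qquad\text{for all }z\notin P_f.
\]
\end{lemma}

\begin{proof}
Write $P=P_f$ and $\mu=\mu_f$, and let
\[
\Gamma=P\cup\{z\notin P\mid f(z)\in\R\}.
\]
This set is closed and definable. It has empty interior, since $f$ is an open map off $P$.
By (D1), $\dimA\Gamma\leq2m-1$.

Suppose that either assertion fails. Then there are balls $B(z_k,2r_k)$, disjoint from $P$, with $r_k\mu(z_k)\to\infty$.
Let $w_k$ maximize the function $(r_k-|z-z_k|)\mu(z)$ on the closure of $B(z_k,r_k)$. Put
\[
d_k=r_k-|w_k-z_k|,\qquad \mu_k=\mu(w_k).
\]
Then $d_k\mu_k\geq r_k\mu(z_k)\to\infty$. By maximality, $\mu\leq2\mu_k$ on $B(w_k,d_k/2)$.

On the ball $|\zeta|<d_k\mu_k/2$, define
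\[
g_k(\zeta)=\log\frac{f(w_k+\zeta/\mu_k)}{f(w_k)},\qquad g_k(0)=0.
\]
We have $\|dg_k\|\leq2$ and $\|dg_k(0)\|=1$.
By Montel's theorem, after passing to a subsequence, $g_k$ converges locally uniformly on $\C^m$ to an entire function $g$.
Its derivative is bounded, so $g$ is a linear form of norm $1$.
Fix a unit vector $v$ with $\Im g(v)=1$.

Let $R>1$. For large $k$ and all $|\zeta|\leq R$, the function $t\mapsto\Im g_k(\zeta+tv)$ increases by more than $\pi$ between $t=0$ and $t=4$.
Hence $f(w_k+(\zeta+tv)/\mu_k)$ is real for some $t\in[0,4]$.
So every point of $B(w_k,R/\mu_k)$ lies within $4/\mu_k$ of the set
\[
\Gamma\cap B(w_k,(R+4)/\mu_k).
\]
This set is covered by $C_0(R+4)^{2m-1/2}$ balls of radius $1/\mu_k$, where $C_0$ depends only on $\Gamma$.
The concentric balls of radius $5/\mu_k$ then cover $B(w_k,R/\mu_k)$.
Comparing volumes gives
\[
(R/5)^{2m}\leq C_0(R+4)^{2m-1/2},
\]
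which is false for large $R$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Meromorphic functions}

In this subsection, $f$ is as in Theorem~\ref{thm:main}. We write $P=P_f$, $\mu=\mu_f$ and $u=\log|f|$.

\subsubsection{An integral estimate}

\begin{lemma}\label{lem:integral}
For every ball $B\subset\C^m$ of radius $R$, we have $\int_B\mu=O(R^{2m-1})$.
\end{lemma}

\begin{proof}
The set $P$ is closed and definable, and is a countable union of submanifolds of real dimension at most $2m-2$.
By (D2), $\dimA P\leq2m-2$.

Let $0<\rho\leq R$. The part of $P$ in the ball concentric to $B$ of radius $2R$ is covered by $O((R/\rho)^{2m-3/2})$ balls of radius $\rho$.
Doubling these balls gives
\[
\vol\{z\in B\mid\dist(z,P)<\rho\}=O\big(R^{2m}(\rho/R)^{3/2}\big).
\]
Split $B$ into the set where $\dist(z,P)\geq R$ and the sets where $2^{-j-1}R\leq\dist(z,P)<2^{-j}R$, for $j\geq0$. We obtain
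\[
\int_B\frac{1}{\dist(z,P)}=O\Big(R^{2m-1}\Big(1+\sum_{j\geq0}2^{j}\,2^{-3j/2}\Big)\Big)=O(R^{2m-1}).
\]
The claim now follows from Lemma~\ref{lem:derivative}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Since $P$ has real codimension two, its radial projection from any point $z$ is a null subset of the sphere.
Thus almost every ray from $z$ avoids $P\setminus\{z\}$.

For (1), let $B$ be a ball of radius $R$. For almost all $(z,z')\in B\times B$, the segment from $z$ to $z'$ avoids $P$. For such pairs,
\[
|u(z)-u(z')|\leq2R\int_0^1\mu\big((1-t)z+tz'\big)\,dt.
\]
We integrate over $B\times B$.
For $t\geq1/2$, substitute $w=(1-t)z+tz'$ for $z'$. This point lies in $B$, and the Jacobian factor is at most $4^m$.
For $t\leq1/2$, substitute $w$ for $z$ instead.
By Lemma~\ref{lem:integral},
\[
\frac1{(\vol B)^2}\iint_{B\times B}|u(z)-u(z')|\leq\frac{2\cdot4^mR}{\vol B}\int_B\mu=O(1).
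\]
This proves (1).

For (2), write $u_B$ for the mean of $u$ over $B$.
By (1), we have $u_B-u_{B'}=O(1)$ whenever $B\subset B'$ and the ratio of the radii is at most $2$.
Since $u$ is harmonic off $P$, we have $u(z)=u_{B(z,\delta(z))}$.
We pass from $B(z,\delta(z))$ to $B(z,2+|z|)$ by repeatedly enlarging the radius by a factor of at most $2$.
We then pass to the larger ball $B(0,2+2|z|)$, and from there to $B(0,1)$ by repeatedly shrinking the radius by a factor of at most $2$.
The total number of steps is $O(\log((2+|z|)/\delta(z)))$, which proves (2).

For (3), note that for almost every unit vector $\theta$,
\[
\log^+|f(r\theta)|\leq\log^+|f(\theta)|+\int_1^r\mu(t\theta)\,dt.
\]
The mean $m(1,f)$ is finite, since $f$ is a quotient of entire functions.
Averaging over $\theta$ and splitting into dyadic shells, we get
\[
m(r,f)\leq m(1,f)+O\Big(\sum_{0\leq j\leq\log_2r}2^{j(1-2m)}\int_{B(0,2^{j+1})}\mu\Big).
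\]
By Lemma~\ref{lem:integral}, each term of the sum is $O(1)$. This proves (3). \qed

\begin{remark}
The same bound holds for maps to projective space.
Let $F=(F_0:\dots:F_n)$ be a meromorphic map from $\C^m$ to $\PP^n$, definable in a $\Z$-free structure.
Let $D=\{Q=0\}$ be a hypersurface of degree $e$ which does not contain the image.
Up to a constant, the proximity function of $D$ is at most $\sum_jm(r,F_j^e/Q(F))$. By Theorem~\ref{thm:main}(3), it is $O(\log r)$.
\end{remark}

\subsubsection{Proof of Corollary~\ref{cor:one variable}}

Let $g=1/(f-a)$, or $g=f$ if $a=\infty$. The function $g$ is definable from $f$, and its poles are the $a$-points of $f$.

Theorem~\ref{thm:main}(3), applied to $g$, gives $m(r,a)=O(\log r)$. Together with~\eqref{eq:FMT}, this proves (1).

If $b$ is a pole of $g$ of order $k$, then $\mu_g(z)\dist(z,P_g)\to k$ as $z\to b$. So (2) follows from Lemma~\ref{lem:derivative}.

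For (3), note that the set of $a$-points is closed, definable and countable. It therefore has Assouad dimension zero.
Let $\varepsilon>0$. The $a$-points in $|z|\leq r$ are covered by $O_\varepsilon(r^{\varepsilon})$ discs of radius $r^{-A}/3$, and each such disc contains at most one of them.
By (2), we get $N(r,a)=O_\varepsilon(r^\varepsilon)$. By (1), we conclude that $T(r,f)=O_\varepsilon(r^\varepsilon)$. \qed

\medskip
Theorem~\ref{thm:A} follows from Theorem~\ref{thm:main} and Corollary~\ref{cor:one variable}. For rational $f$, its second assertion is classical.

\subsubsection{Proof of Theorem~\ref{thm:family}}

Suppose that $\arg p\in\pi\Q$. Then some power $q=p^N$ is a real number greater than $1$, and $\varphi_p(qw)=\varphi_p(w)$.
The restriction of $\varphi_p$ to the compact annulus $1\leq|w|\leq q$ is definable in $\Ran$.
Every point of $\C^*$ is the product of a point of this annulus and an element of $q^\Z$.
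Hence $\varphi_p$ and $f_p$ are definable in $(\Ran,q^\Z)$, which is $\Z$-free.

Suppose now that $\arg p\notin\pi\Q$. The poles of $f_p$ are the points $p^n+p^{-n}$.
The poles of modulus at least $1$ form a closed definable set. Its image under $z\mapsto z/|z|$ is a countable $D_\Sigma$ set.
This image is dense in the unit circle, so its Assouad dimension is $1$.
By (D2), $f_p$ defines $\Z$. \qed

\subsection{Analytic subgroups}

In this subsection we prove Theorem~\ref{thm:subgroups}. The implication $(3)\Rightarrow(1)$ is Theorem~\ref{thm:Miller}.

\subsubsection{$(2)\Rightarrow(3)$}

Let $L$ be defined over $\Q(\sqrt{-D})$, where $D$ is a positive integer. Put $c=2\pi/\sqrt D$ and $q=e^c$, and let
\[
\Omega=c\,(\Z+\Z\sqrt{-D})^n=c\Z^n+2\pi i\Z^n.
\]
By assumption, $L\cap\Omega$ is a lattice of full rank in $L$.
Let $\Pi\subset L$ be a closed fundamental parallelepiped for it. Then
\[
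H=\exp(\Pi)\cdot\exp(L\cap\Omega).
\]
The first factor is definable in $\Ran$.
The second is a subgroup of $(q^\Z)^n$. It is therefore the image of some $(q^\Z)^k$ under a monomial map.
Thus $H$ is definable in $(\Ran,q^\Z)$.

\subsubsection{$(1)\Rightarrow(2)$}

We work in the $\Z$-free structure generated by $H$.

\emph{Step 1: removing the real part of $L$.}
Let $V=L\cap\R^n$. Since $L\cap i\R^n=iV$, the intersection of $H$ with the compact torus $(S^1)^n$ is $\exp(iV)$.
This group is closed, so $V$ is defined over $\Q$.

Choose a surjective homomorphism $\Z^n\to\Z^{n'}$ with kernel $V\cap\Z^n$. Let $A:\C^n\to\C^{n'}$ be its linear extension, and let $\pi:(\C^*)^n\to(\C^*)^{n'}$ be the corresponding monomial map.
The kernel of $A$ is $V\otimes\C\subset L$, and the kernel of $\pi$ is $\exp(V\otimes\C)\subset H$.
Hence $L=A^{-1}(AL)$ and $H=\pi^{-1}(\pi(H))$.

It follows that $\pi(H)=\exp(AL)$ is closed and definable, and that $AL\cap\R^{n'}=0$. Moreover, $L$ is defined over any field over which $AL$ is.
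We may therefore assume that $V=0$. We may also assume that $L\neq0$.

\emph{Step 2: the arguments.}
Let $M=\Im L$. Since $L=iL$, we also have $M=\Re L$.
Since $V=0$, the map $\Im:L\to M$ is a real linear isomorphism.
So there is a linear map $J:M\to M$ with
\[
L=\{Jy+iy\mid y\in M\}.
\]
We have $i(Jy+iy)=-y+iJy\in L$, and therefore $J^2=-1$.

The image of $H$ under $w\mapsto(w_j/|w_j|)_j$ is $\exp(iM)$.
It is a $D_\Sigma$ set, and is a countable union of submanifolds of dimension $\dim M$.
By (D2), its Assouad dimension is at most $\dim M$.
Its closure is a torus, whose Lie algebra is the smallest rational subspace containing $M$.
Hence $M$ is defined over $\Q$.

\emph{Step 3: the positive points.}
The point $\exp(Jy+iy)$ has positive real coordinates exactly when $y\in2\pi\Z^n$. Therefore
\[
H\cap\R_{>0}^n=\exp(\Lambda),\qquad\Lambda=2\pi J(M\cap\Z^n).
\]
By Step 2, $\Lambda\neq0$.
Let $G\subset\R$ be the group generated by the coordinates of the elements of $\Lambda$.
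Then $\exp(G)$ is the image of $\exp(\Lambda)^n$ under the map
\[
(w^{(1)},\dots,w^{(n)})\mapsto w^{(1)}_1w^{(2)}_2\cdots w^{(n)}_n.
\]
So $\exp(G)$ is a countable $D_\Sigma$ set, and it has Assouad dimension zero.
In particular, $G$ is not dense in $\R$. Hence $G=c\Z$ for some $c>0$.

\emph{Step 4: the field.}
By Step 3, the map $J_0=(2\pi/c)J$ sends the lattice $M\cap\Z^n$ into itself.
Its square is multiplication by $-(2\pi/c)^2$. So $D=(2\pi/c)^2$ is a positive integer.
The space $L$ is spanned by the vectors
\[
\frac{2\pi}{c}\,(Jy+iy)=J_0y+\sqrt{-D}\,y,\qquad y\in M\cap\Z^n.
\]
These lie in $\Q(\sqrt{-D})^n$, which proves (2). \qed

\subsubsection{Proof of Theorem~\ref{thm:C}}

The first assertion is contained in Theorem~\ref{thm:subgroups}.
For the second, consider the map $t\mapsto(e^t,e^{it},e^{-(1+i)t})$.
It is an immersion, and it is injective because $2\pi i\Z\cap2\pi\Z=0$.
The logarithms of the moduli of its coordinates are
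\[
\Re t,\qquad-\Im t,\qquad\Im t-\Re t.
\]
The largest of these tends to $+\infty$ with $|t|$, so the map is a proper embedding into $\C^3$.

Its image meets the plane $\{w_1=1\}$ in an infinite discrete set, and so it is not algebraic.
The image is also a closed subgroup of $(\C^*)^3$ whose Lie algebra is defined over $\Q(i)$. By Theorem~\ref{thm:subgroups}, it does not define $\Z$. \qed

\appendix
\section{Functions of polylogarithmic growth}\label{sec:polylog}

In this appendix we prove Theorem~\ref{thm:B}. Fix $\ell=k-1\geq1$, and put
\[
\alpha=\frac1{2\ell},\qquad q=2^{\ell+3},\qquad E=\{q^n\mid n\geq0\}.
\]
We will show that the function
\begin{equation}\label{eq:f}
f(z)=\sum_{\substack{u_1>\dots>u_\ell\\ u_1,\dots,u_\ell\in E}}\frac{(u_1\cdots u_\ell)^\alpha}{z-u_1-\dots-u_\ell}
\end{equation}
is meromorphic and definable in $(\Ran,q^\Z)$.

For $s\in E$ and $0\leq j\leq\ell$, define rational functions of $z$ by
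\[
F_0(z,s)=\frac1z,\qquad F_{j+1}(z,s)=\sum_{u\in E,\ u<s}u^\alpha F_j(z-u,u).
\]
Thus $F_j(z,s)$ is the analog of~\eqref{eq:f} with $j$ indices, all less than $s$. Moreover,
\[
f(z)=\sum_{u\in E}u^\alpha F_{\ell-1}(z-u,u).
\]
We first treat the terms with $u$ small compared with $|z|$, and then those with $u$ large.
Put $R_j=2^{\ell+2-j}$, so that $4\leq R_j\leq q/2$ for $0\leq j\leq \ell$.

\begin{lemma}\label{lem:inner}
For $0\leq j\leq\ell$ there are functions $A_{j,0},\dots,A_{j,j}$, holomorphic on the bidisc $|x|,|y|<R_j$, such that for all $s\in E$ and $|z|\geq s/2$,
\[
zF_j(z,s)=\sum_{i=0}^js^{i\alpha}A_{j,i}(s/z,1/z).
\]
\end{lemma}

\begin{proof}
For $j=0$ take $A_{0,0}=1$. Assume the claim for some $j<\ell$.

Let $|z|\geq s/2$, and let $u\in E$ with $u<s$. Then $|u/z|\leq2/q$ and $|z-u|\geq u/2$. By induction,
\[
zF_j(z-u,u)=\sum_{i=0}^j u^{i\alpha}B_i(u/z,1/z),
\]
where
\[
B_i(x,y)=\frac1{1-x}\,A_{j,i}\Big(\frac x{1-x},\frac y{1-x}\Big).
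\]
The function $B_i$ is holomorphic for $|x|<1/2$ and $|y|<R_{j+1}$.
Write $B_i=\sum_{a,b}\beta_{iab}\,x^ay^b$, and put
\[
\widetilde B_i(x,y)=\sum_{a,b\geq0}\frac{\beta_{iab}\,x^ay^b}{q^{(i+1)\alpha+a}-1}.
\]
The denominators are at least $q^a(q^\alpha-1)$. So $\widetilde B_i$ is holomorphic for $|x|<q/2$ and $|y|<R_{j+1}$.

For $\gamma>0$, the sum of $u^\gamma$ over the elements $u<s$ of $E$ is $(s^\gamma-1)/(q^\gamma-1)$.
Summing term by term gives
\[
zF_{j+1}(z,s)=\sum_{i=0}^j\Big(s^{(i+1)\alpha}\widetilde B_i(s/z,1/z)-\widetilde B_i(1/z,1/z)\Big).
\]
We may thus take $A_{j+1,i+1}=\widetilde B_i$ and $A_{j+1,0}(x,y)=-\sum_i\widetilde B_i(y,y)$.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $0\leq j<\ell$. For $t\in E$ and $|z|\leq t/4$, the series
\[
G_j(z,t)=\sum_{u\in E,\ u\geq t}u^\alpha F_j(z-u,u)
\]
converges uniformly in $z$. There are functions $D_0,\dots,D_j$, holomorphic for $|x|<1/2$ and $|y|<2$, such that
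\[
G_j(z,t)=\sum_{i=0}^jt^{(i+1)\alpha-1}D_i(z/t,1/t).
\]
\end{lemma}

\begin{proof}
For $u\geq t$ we have $|z-u|\geq u/2$. Lemma~\ref{lem:inner} then gives
\[
u^\alpha F_j(z-u,u)=\sum_{i=0}^ju^{(i+1)\alpha-1}C_i(z/u,1/u),
\]
where
\[
C_i(x,y)=\frac1{x-1}\,A_{j,i}\Big(\frac1{x-1},\frac y{x-1}\Big).
\]
The function $C_i$ is holomorphic for $|x|<1/2$ and $|y|<2$.
Since $(i+1)\alpha\leq1/2$, the series converges uniformly.

Write $C_i=\sum_{a,b}c_{iab}\,x^ay^b$, and put $\gamma_{iab}=1-(i+1)\alpha+a+b$. Then $\gamma_{iab}\geq1/2$.
For $\gamma>0$, the sum of $u^{-\gamma}$ over the elements $u\geq t$ of $E$ is $t^{-\gamma}/(1-q^{-\gamma})$.
The claim follows with
\[
D_i(x,y)=\sum_{a,b\geq0}\frac{c_{iab}\,x^ay^b}{1-q^{-\gamma_{iab}}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:outer}, $f$ is meromorphic on $\C$.
The formulas in both lemmas involve only rational powers and holomorphic functions evaluated in fixed compact bidiscs.
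Thus, in the ranges given there, $F_j(z,s)$ and $G_j(z,t)$ are definable in $(\Ran,q^\Z)$ as functions of both variables.

We show by induction on $j$ that $F_j(z,s)$ is definable for all $s\in E$ and all $z$ other than its poles. This is clear for $j=0$.
For $F_{j+1}$ it remains to treat the range $|z|<s/2$.

Let $\sigma$ be the largest element of $E$ with $\sigma\leq2|z|$, or $\sigma=1$ if there is none.
Let $t$ be the least element of $E$ with $t\geq4|z|$.
Both are definable functions of $z$. They satisfy $\sigma\leq s$ and $\sigma\leq t\leq q^2\sigma$.
We split the sum defining $F_{j+1}(z,s)$ into three parts.
\begin{itemize}
\item The terms with $u<\sigma$ add up to $F_{j+1}(z,\sigma)$. This is zero if $\sigma=1$, and is given by Lemma~\ref{lem:inner} otherwise.
\item There are at most two terms with $\sigma\leq u<\min\{t,s\}$. Each is definable by induction.
\item If $t<s$, the terms with $t\leq u<s$ add up to $G_j(z,t)-G_j(z,s)$. This is given by Lemma~\ref{lem:outer}.
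\end{itemize}
This completes the induction.
The same splitting applies to $f$, with $j=\ell-1$, no upper bound $s$, and third part $G_{\ell-1}(z,t)$.
So $f$ is definable in $(\Ran,q^\Z)$. By Theorem~\ref{thm:Miller}, it does not define $\Z$.

By uniqueness of base-$q$ expansions, the sums $u_1+\dots+u_\ell$ in~\eqref{eq:f} are distinct. They are therefore exactly the poles of $f$, and all these poles are simple.
The number of them in $|z|\leq r$ is $\asymp(\log r)^\ell$, and so $N(r,\infty)\asymp(\log r)^{\ell+1}$.
By Theorem~\ref{thm:main}(3), $m(r,f)=O(\log r)$.
We conclude that $T(r,f)\asymp(\log r)^{k}$.
\end{proof}

\end{document}
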